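\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Dis}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{de}[theo]{Definition}
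\numberwithin{equation}{section}

\title{Global Weak Solutions to a Compressible Viscoplastic Korteweg System with Density-Dependent Yield Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg system in $\T^3$ with pressure $\rho^\gamma$, $1<\gamma\leq 5/3$, and viscoplastic stress $\rho\bS(\D u)$, where $\bS$ is bounded and monotone. For the viscous-plastic law with Tresca yield criterion, we prove that every initial datum of finite energy, vacuum allowed, has a global weak solution in the sense of Leray: the equations hold without defect measure, the constitutive law holds almost everywhere, and the energy inequality holds at every time. For a general bounded monotone law we obtain the same result with the constitutive law in variational form. In both cases the solution is unique up to a time $T_*\in[0,\infty]$, after which there are infinitely many solutions. In the viscoplastic regime this strengthens the existence of dissipative solutions proved by Bresch, Lacave and Szlenk.
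\end{abstract}

\section{Introduction}

Granular media and avalanches are often described as compressible fluids whose yield stress increases with the density. The dissipation of such a fluid grows only linearly in the strain rate and disappears in vacuum, so it gives no compactness for the convective term. Bresch, Lacave and Szlenk \cite{BLS} showed that, once capillarity is included, one can construct dissipative solutions. These are defined by a relative entropy inequality alone, and \cite{BLS} records weak solutions in the sense of Leray as an open problem for this class of systems. Our purpose is to construct such solutions in the viscoplastic regime.

We consider, in $(0,\infty)\times\T^3$ and with $\kappa>0$, the system
\begin{equation}\label{NSK}
\begin{aligned}
\partial_t\rho+\ddiv(\rho u)&=0,\\
\partial_t(\rho u)+\ddiv(\rho u\otimes u)-\ddiv(\rho\bS(\D u))+\nabla p(\rho)-\kappa\ddiv(\rho\nabla^2\ln\rho)&=0.
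\end{aligned}
\end{equation}
The initial data satisfy
\begin{equation}\label{initial}
\rho_0\geq0,\qquad M=\int_{\T^3}\rho_0\,\dd x>0,\qquad \sqrt{\rho_0}\in H^1(\T^3),\qquad \sqrt{\rho_0}u_0\in L^2(\T^3),
\end{equation}
and the pressure is
\begin{equation}\label{P}
p(\rho)=\rho^\gamma,\qquad 1<\gamma\leq 5/3.
\end{equation}
Let $\bV$ be either $\R^{3\times3}_{\rm sym}$ or its subspace of traceless matrices, and let $\Pi$ be the orthogonal projection onto $\bV$. We assume that $\bS=\bS\circ\Pi\colon\R^{3\times3}_{\rm sym}\to\bV$ is continuous, $\bS(0)=0$, and that for $A,B\in\bV$
\begin{equation}\label{S}
|\bS(A)|\leq\Lambda,\qquad (\bS(A)-\bS(B)):(A-B)\geq0,\qquad \bS(A):A\geq c|A|\quad\text{if }|A|>c_1,
\end{equation}
with positive constants $\Lambda,c,c_1$.

\begin{rem}
For $\bV=\R^{3\times3}_{\rm sym}$, \eqref{S} is the hypothesis of \cite{BLS} with growth exponent one. It includes
\begin{equation}\label{example}
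\bS(A)=\frac{A}{\delta+|A|},\qquad\delta>0.
\end{equation}
A traceless example is the viscous-plastic law with Tresca yield criterion,
\begin{equation}\label{tresca}
\bS(A)=\mathrm{Proj}_K(\eta A),\qquad K=\{\sigma\in\R^{3\times3}_{\rm sym}:\ \tr\sigma=0,\ \lambda_{\max}(\sigma)-\lambda_{\min}(\sigma)\leq2\tau_y\},
\end{equation}
where $\eta,\tau_y>0$. This fluid has shear viscosity proportional to $\rho$ until the maximal shear stress reaches $\tau_y\rho$, and is perfectly plastic beyond.
\end{rem}

\subsection{State of the art and the main result}

\paragraph{Density-dependent viscosities.} For Newtonian fluids with degenerate viscosity, global weak solutions are known \cite{VY,LV}. The proofs rest on the Bresch--Desjardins entropy, which uses the linearity of the stress.

\paragraph{Non-Newtonian fluids.} In several dimensions, the large-data results \cite{Mam,FLM} concern viscosities independent of the density and laws that make $\ddiv u$ bounded or nearly so. In \cite{FLM} the solutions are defined by a variational inequality, as is customary for fluids with a yield stress \cite{DL}. For more general laws, \cite{AFN} gives solutions with a Reynolds defect in the momentum equation. For \eqref{NSK} with bounded $\bS$, we know of no large-data existence result other than \cite{BLS}, which builds on \cite{BGL}.

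\paragraph{Convex integration.} Following \cite{DS}, weak solutions of the Euler--Korteweg system were constructed in \cite{DFM}, with the energy inequality only for special data. For the isentropic Euler system, admissible solutions are constructed for a dense set of data in \cite{CVY}, where the restriction $\gamma\leq5/3$ appears for the same reason as here, and in \cite{BM}. For incompressible power-law fluids with exponent in $(1,6/5)$, \cite{BMS} gives Leray solutions for special data, and solutions without energy inequality for all data. The solutions of the compressible Navier--Stokes system in \cite{HZ} are not required to satisfy the energy inequality. Very recently, admissible solutions of the incompressible Euler equations were shown to exist for every $L^2$ datum \cite{Euler}. We prove a result of this last type for a viscous compressible fluid.

\paragraph{Main result.} The notions of solution are given in Definition~\ref{def:weak}. Both notions include the equations in the sense of distributions, without defect, and the energy inequality with the full dissipation. In a \emph{weak} solution the constitutive law holds almost everywhere. In a \emph{variational} solution it holds in the form \eqref{minty}.

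\begin{theo}\label{th_main}
Assume \eqref{P} and \eqref{tresca}. For all data satisfying \eqref{initial}, system \eqref{NSK} has a global weak solution.
\end{theo}

\begin{theo}\label{th_var}
Assume \eqref{P} and \eqref{S}. For all data satisfying \eqref{initial}, system \eqref{NSK} has a global variational solution.
\end{theo}

\begin{theo}\label{th_branch}
In either setting there is $T_*\in[0,\infty]$, depending on the data, with the following properties.
\begin{enumerate}
\item All solutions have the same density and momentum up to time $T_*$, and they satisfy the energy equality for a.e. $t<T_*$.
\item If $T_*<T<\infty$, there are infinitely many global solutions which are pairwise distinct on $(T_*,T)$.
\item If $\bS$ is a Lipschitz gradient, for instance \eqref{example}, and the dissipation is defined through \eqref{PhiP}, then the constitutive law holds a.e. in $(0,T_*)\times\T^3$.
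\end{enumerate}
\end{theo}

For a general law, including \eqref{example}, we do not obtain the pointwise constitutive law after $T_*$. We also do not treat two dimensions, $\gamma>5/3$, or dissipation of superlinear growth.

The proof works with relaxed solutions, which carry a Reynolds stress. For inviscid systems, their convexity and the device of restarting them in order to discard the energy defect appear in \cite{BFH,FJL}. Viscosity creates three further difficulties.

First, $\rho\D u$ is not linear in $(\rho,\rho u)$, so averaging increases the dissipation. Capillarity bounds this increase by the time integral of the energy defect, and a suitable average of restarted solutions pays for it (Proposition~\ref{prop:after}).

Second, the stress has to be identified although $\D u$ is only a measure. We show that a failure of the constitutive law would itself release energy (Proposition~\ref{prop:before}).

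Third, the Reynolds stress has to be removed at almost no cost in dissipation, and no free pressure is available to absorb errors. We use thin jets and slip layers, and we measure the errors in a one-sided norm. Concentration in space and switching in time are ideas from \cite{BV,BMS,CL}. The duality behind the one-sided norm is related to \cite{CW,EL}, and the slip layers to the rank-one approximations of \cite{BI}.

Section~\ref{sec:def} contains the definitions and the convexity property. In Section~\ref{sec:relaxed} we construct relaxed solutions and study the time $T_*$. In Section~\ref{sec:sub} we turn them into exact solutions. The one-sided norm is treated in the Appendix.

\paragraph{Convention.} We write $\T^3=\R^3/\Z^3$, $(a\otimes b)_{ij}=a_ib_j$, $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $\D u$ for the symmetric gradient. The divergence of a matrix is taken row by row, and $|A|$ is the Frobenius norm. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

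\section{Weak and relaxed solutions - motivation and convexity}\label{sec:def}

We use the variables $U=(\rho,m)$, $m=\rho u$, with $U_0=(\rho_0,\rho_0u_0)$, and put
\begin{gather*}
E(U)=\int_{\T^3}\Big(\frac{|m|^2+\kappa|\nabla\rho|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big)\dd x,\qquad E_0=E(U_0),\\
\bF(U)=\frac{m\otimes m+\kappa\nabla\rho\otimes\nabla\rho}{\rho}+\rho^\gamma\Id,\qquad
\bG(U)=\Pi\Big(\D m-\frac{m\odot\nabla\rho}{\rho}\Big).
\end{gather*}
The quotients are zero on $\{\rho=0\}$, and $E(U)=\infty$ unless $m=0$ a.e. on this set. The energy is convex and lower semicontinuous for the convergence of distributions. It controls $\sqrt\rho$ in $H^1$, $m$ in $L^{3/2}$ and $\bF(U)$ in $L^1$. For smooth $U$ with $\rho>0$ we have $\bG(U)=\rho\,\Pi\D u$, and the formula above is the usual way to define this quantity near vacuum \cite{LV}. The momentum equation with viscous stress $\Sigma$ reads $f(U,\Sigma)=0$, where
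\[
f(U,\Sigma)=\partial_tm+\ddiv(\bF(U)-\Sigma)-\kappa\nabla\Delta\rho .
\]

We represent the constitutive law by a convex function $\Phi$ on $\bV\times\bV$. For a general law we take the function of Fitzpatrick \cite{Fitz},
\begin{equation}\label{PhiF}
\Phi(\sigma,A)=\sup_{B\in\bV}\{\sigma:B+\bS(B):(A-B)\}.
\end{equation}
If $\bS=\nabla\Psi$ with $\Psi(0)=0$, we may take instead
\begin{equation}\label{PhiP}
\Phi(\sigma,A)=\Psi(A)+\Psi^*(\sigma).
\end{equation}
In the setting of Theorem~\ref{th_main}, called the \emph{Tresca case} below, we put $|A|_K=\max_{\sigma\in K}\sigma:A$ and take
\begin{equation}\label{PhiT}
\Phi(\sigma,A)=\eta^{-1}|\sigma|^2+|A-\eta^{-1}\sigma|_K\quad\text{if }\sigma\in K,\qquad \Phi(\sigma,A)=\infty\quad\text{otherwise}.
\end{equation}
In all three cases $\Phi$ is convex, lower semicontinuous, nonnegative, and infinite for $|\sigma|>\Lambda$. Moreover,
\begin{equation}\label{Phi}
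\Phi(\sigma,A)\geq c'|A|-C,\qquad \Phi(\sigma,A')\leq\Phi(\sigma,A)+\Lambda|A'-A|,\qquad \Phi(\sigma,A)\geq\sigma:A,
\end{equation}
with equality in the last inequality exactly when $\sigma=\bS(A)$.

Let $\phi(r,\Sigma,G)$ be the lower semicontinuous, positively one-homogeneous extension of $r\Phi(\Sigma/r,G/r)$. Suppose that $\bG(U)$ is a measure, and let $\mu=(\rho\,\dd x\dd t,\Sigma\,\dd x\dd t,\bG(U))$. The dissipation on a time interval $I$ is
\[
\Dis(I)=\int_{I\times\T^3}\phi\Big(\frac{\dd\mu}{\dd|\mu|}\Big)\dd|\mu| .
\]
This functional is sublinear in $\mu$. For open $I$ it is weakly-$*$ lower semicontinuous, by Reshetnyak's theorem \cite[Theorem 2.38]{AFP}. If it is finite, then $|\Sigma|\leq\Lambda\rho$. For $U$ of locally bounded energy, $\bG(U)\in L^\infty_{\rm loc}(W^{-1,1})$, so $\bG(U)$ gives no mass to time slices. We write
\begin{equation}\label{decomp}
\bG(U)=\rho A\,\dd x\dd t+\bG^s,
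\end{equation}
where $\bG^s$ is singular with respect to $\rho\,\dd x\dd t$. Thus $A$ is the strain rate $\Pi\D u$.

\begin{de}\label{def:weak}
A pair $(U,\Sigma)$ is a \emph{variational solution} of \eqref{NSK} if:
\begin{enumerate}
\item $U\in C([0,\infty);\mathcal D'(\T^3))$ has locally bounded energy, $\rho\geq0$, $U(0)=U_0$, and $\Sigma$ is locally integrable with values in $\bV$;
\item $\partial_t\rho+\ddiv m=0$ and $f(U,\Sigma)=0$ in $\mathcal D'((0,\infty)\times\T^3)$;
\item $\bG(U)$ is a measure and $E(U(t))+\Dis(0,t)\leq E_0$ for every $t\geq0$.
\end{enumerate}
It is a \emph{weak solution} if in addition $\Sigma=\rho\bS(A)$ almost everywhere.
\end{de}

For a weak solution in the Tresca case, the third condition reads
\[
E(U(t))+\int_0^t\!\!\int_{\T^3}\rho\bS(A):A\,\dd x\dd t'+|\bG^s|_K\big((0,t)\times\T^3\big)\leq E_0 .
\]

\begin{rem}
The functions \eqref{PhiP} and \eqref{PhiT} dominate \eqref{PhiF}. Every variational solution therefore satisfies, for all continuous $\bV$-valued fields $B$,
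\begin{equation}\label{minty}
E(U(t))+\int_0^t\!\!\int_{\T^3}\Sigma:B+\bS(B):\big(\bG(U)-\rho B\big)\leq E_0 .
\end{equation}
With $B=\Pi\D v$, this is the monotonicity inequality on which the relative entropy estimate and the weak-strong uniqueness of \cite[Section 2]{BLS} are based.
\end{rem}

Limits of approximate solutions belong to the following larger class. We put $c_0=\Lambda/\sqrt\kappa$.

\begin{de}\label{def:relaxed}
A \emph{relaxed solution} is a collection $(U,\Sigma,R,e,\ell)$ with the following properties. The pair $(U,\Sigma)$ is as in the first point of Definition~\ref{def:weak}, and $\bG(U)$ is a measure. The $R(t)$ are positive semidefinite matrix measures, weakly-$*$ measurable in $t$, with $\frac12\int_{\T^3}\tr R(t)\leq e(t)$ and $e\in L^\infty_{\rm loc}([0,\infty))$. The function $\ell\geq0$ is nondecreasing. Finally,
\begin{gather}
\partial_t\rho+\ddiv m=0,\qquad f(U,\Sigma)=-\ddiv R,\label{relaxed_eq}\\
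E(U(t))+e(t)+\Dis(0,t)+\ell(t)\leq E_0+c_0\int_0^te\,\dd t'\qquad\text{for a.e. }t>0.\label{relaxed_en}
\end{gather}
\end{de}

Here $e$ is the energy defect and $\ell$ is a reserve of energy. By Gronwall's lemma, the left-hand side of \eqref{relaxed_en} is at most $E_0\exp(c_0t)$. A variational solution is a relaxed solution with $R=0$ and $e=\ell=0$.

\begin{lem}\label{lem:jensen}
Let a bar denote the average of a family $(U,\Sigma)$ with respect to a probability measure, and assume that the averaged energy and dissipation are finite. Put $J=\overline{E(U)}-E(\overline U)$. Then
\[
R_J:=\overline{\bF(U)}-\bF(\overline U)\geq0,\qquad \frac12\int_{\T^3}\tr R_J\leq J,\qquad \big\|\overline{\bG(U)}-\bG(\overline U)\big\|_{L^1(\T^3)}\leq\frac J{\sqrt\kappa}.
\]
The dissipation of $(\overline U,\overline\Sigma)$ on $I$ is at most $\overline{\Dis(I)}+c_0\int_IJ\,\dd t$.
\end{lem}

\begin{proof}
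Let $Z=(m,\sqrt\kappa\nabla\rho)\in\R^6$. For each $\xi\in\R^6$ the function $(Z\cdot\xi)^2/\rho$ is convex in $(\rho,Z)$. Hence
\[
\bM=\overline{Z\otimes Z/\rho}-\overline Z\otimes\overline Z/\overline\rho\geq0,\qquad\text{and also}\qquad \pi=\overline{\rho^\gamma}-\overline\rho^{\,\gamma}\geq0 .
\]
In terms of the $3\times3$ blocks of $\bM$,
\[
R_J=\bM_{11}+\bM_{22}+\pi\Id,\qquad J=\int_{\T^3}\Big(\frac12\tr\bM+\frac\pi{\gamma-1}\Big),\qquad \overline{\bG(U)}-\bG(\overline U)=-\frac{\Pi(\bM_{12})_{\rm sym}}{\sqrt\kappa}.
\]
We conclude from $\frac32\leq\frac1{\gamma-1}$ and $|(\bM_{12})_{\rm sym}|\leq\frac12\tr\bM$. The last assertion follows from the sublinearity of $\phi$ and its Lipschitz bound in $G$.
\end{proof}

Consequently, a finite or countable convex combination of relaxed solutions gives the relaxed solution
\begin{equation}\label{mix}
(\overline U,\ \overline\Sigma,\ \overline R+R_J,\ \overline e+J,\ \overline\ell\,).
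\end{equation}

\section{Construction of relaxed solutions - approximation scheme}\label{sec:relaxed}

Let $X_N$ be the space of vector trigonometric polynomials of degree at most $N$. We will need the Galerkin scheme for a slightly more general stress than that of \eqref{NSK}.

\begin{lem}\label{lem:galerkin}
Let $\mathfrak S(t,x,r,B)\in\bV$ be measurable in $(t,x)$ and continuous in $(r,B)\in(0,\infty)\times\bV$. Assume that $|\mathfrak S|\leq\Lambda r$ and $\mathfrak S:B\geq-g_0(t,x)$, with $g_0$ integrable on bounded time intervals. Then there are global $U^N=(\rho^N,\rho^Nu^N)$, with $\rho^N>0$ and $u^N(t)\in X_N$, which solve the continuity equation and satisfy $U^N(0)\to U_0$ in $\mathcal D'$. With $\Sigma^N=\mathfrak S(t,x,\rho^N,\Pi\D u^N)$, the residual $f(U^N,\Sigma^N)$ is orthogonal to $X_N$, and
\begin{equation}\label{gal_en}
E(U^N(t))+\int_0^t\!\!\int_{\T^3}\Sigma^N:\D u^N\,\dd x\dd t'\leq E_0 .
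\end{equation}
\end{lem}

\begin{proof}
Convolve $U_0$ with the heat kernel at time $1/N$, and project the resulting velocity onto $X_N$ in $L^2(\rho^N(0)\dd x)$. Neither operation increases the energy, and $U^N(0)\to U_0$.

For a velocity in $C([0,T];X_N)$, the method of characteristics gives a positive density. It is smooth in $x$ and depends continuously on the velocity. Local existence then follows from Schauder's theorem applied to the time-integrated Galerkin equations, as in \cite[Section 3]{BLS}. Testing with $u^N$ gives $\frac{\dd}{\dd t}E(U^N)=-\int\Sigma^N:\D u^N$, see \cite[Appendix B]{BLS}. This proves \eqref{gal_en} and bounds the energy on bounded time intervals.

Densities of mass $M$ that are bounded in $L^\gamma$ form a weakly compact set, and a nonzero element of $X_N$ vanishes only on a null set. Therefore $\int\rho^N|v|^2\geq c_N\|v\|_{C^1}^2$ for $v\in X_N$ on such intervals. Thus $u^N$ stays bounded and the solution is global.
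\end{proof}

By an \emph{approximation} we mean a sequence $(U^N,\Sigma^N,R^N,e^N,\ell^N)$ satisfying Definition~\ref{def:relaxed} with two changes: the momentum equation is tested only against $X_N$, and $U^N(0)\to U_0$ in $\mathcal D'$.

\begin{lem}\label{lem:compact}
Every approximation has a subsequence converging to a relaxed solution, with $\rho^N\to\rho$ in $C_{\rm loc}([0,\infty);L^1)$ and $\ell=\liminf\ell^N$.
\end{lem}

\begin{proof}
The energy, the defect and the dissipation are locally bounded, uniformly in $N$. By the equations, the Fourier coefficients of $U^N$ are locally equi-Lipschitz in time. Along a subsequence, $\rho^N\to\rho$ in $C_{\rm loc}(L^q)$ for $q<3$, and $m^N\to m$ weakly in $L^{3/2}$, locally uniformly in time. Also $\Sigma^N$, $R^N$ and $e^N$ converge weakly to some $\Sigma$, $R'$ and $e'$.

With $Z$ as in Lemma~\ref{lem:jensen}, convexity gives
\[
Z^N\otimes Z^N/\rho^N\rightharpoonup^*Z\otimes Z/\rho+\bM,\qquad\bM\geq0,
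\]
where $\bM(t)$ is a measure. Put $R=R'+\bM_{11}+\bM_{22}$ and $e=e'+\frac12\int\tr\bM$. Then \eqref{relaxed_eq} holds and $E(U^N)+e^N\rightharpoonup^*E(U)+e$.

By \eqref{Phi} the measures $\bG(U^N)$ are locally bounded. They converge to $\bG(U)-\kappa^{-1/2}\Pi(\bM_{12})_{\rm sym}$, so
\[
\Dis(0,t)\leq\liminf_N\Dis^N(0,t)+c_0\int_0^t(e-e')\,\dd t'.
\]
We obtain \eqref{relaxed_en} by integrating against nonnegative functions of time and using Fatou's lemma.
\end{proof}

For $\mathfrak S=r\bS(B)$, the Galerkin solutions form an approximation with $R^N=0$ and $e^N=\ell^N=0$. Hence relaxed solutions exist for all data \eqref{initial}.

\subsection{The branching time}

Let \eqref{relaxed_en} hold at a time $t_1$. We may \emph{restart} the solution at $t_1$, that is, continue it by a relaxed solution with datum $U(t_1)$. Adding the two energy inequalities shows that the result is a relaxed solution, whose reserve for $t\geq t_1$ can be taken equal to
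\begin{equation}\label{restart}
E_0+c_0\int_0^{t_1}e\,\dd t'-E(U(t_1))-\Dis(0,t_1)\ \geq\ \ell(t_1)+e(t_1).
\end{equation}
We define
\[
\ell^*(t)=\sup\{\ell(t):\ \text{relaxed solutions with datum }U_0\},\qquad T_*=\inf\{t:\ \ell^*(t)>0\}.
\]
The function $\ell^*$ is finite and nondecreasing. By \eqref{restart}, \emph{every} relaxed solution satisfies
\begin{equation}\label{key}
e(t)\leq\ell^*(t)\qquad\text{for a.e. }t.
\end{equation}

\begin{prop}\label{prop:before}
Every relaxed solution satisfies $R=0$, $e=0$ and $E(U(t))+\Dis(0,t)=E_0$ for a.e. $t<T_*$. Any two have the same $U$ up to time $T_*$. In the Tresca case, and in the case \eqref{PhiP} with $\bS$ Lipschitz, $\Sigma=\rho\bS(A)$ a.e. in $(0,T_*)\times\T^3$.
\end{prop}

\begin{proof}
\textit{Step 1: Absence of defect and uniqueness.} For $t_1<T_*$ the left-hand side of \eqref{restart} vanishes, which gives the first assertion. Applying this to the midpoint \eqref{mix} of two solutions, we find $J=0$ a.e. in $(0,T_*)$. The strict convexity of $\rho^\gamma$, and then that of $|m|^2$, shows that the solutions coincide.

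\textit{Step 2: A pointwise inequality.} Write $\sigma=\Sigma/\rho$, let $A$ be as in \eqref{decomp}, and set both equal to zero on $\{\rho=0\}$. For $r>0$ and $B\in\bV$ we will choose $\tilde\sigma=\tilde\sigma(t,x,r,B)$ such that
\begin{equation}\label{surplus}
\phi(\rho+r,\ \rho\sigma+r\tilde\sigma,\ \rho A+rB)\leq\rho\Phi(\sigma,A)+r\tilde\sigma:B-\Gamma(t,x,r).
\end{equation}
Here $\Gamma\geq0$ is continuous in $r$, and $\Gamma>0$ whenever $\rho>0$ and $\sigma\neq\bS(A)$.

In the Tresca case put $P=A-\sigma/\eta$ and $\tilde\sigma=\bS(B+\rho P/r)$. The matrix $\rho P+r(B-\tilde\sigma/\eta)$ belongs to the normal cone of $K$ at $\tilde\sigma$, so its norm $|\cdot|_K$ equals its product with $\tilde\sigma$. The left-hand side of \eqref{surplus} is therefore
\[
\rho\Phi(\sigma,A)+r\tilde\sigma:B-\Big\{\rho\big(|P|_K-\tilde\sigma:P\big)+\frac{\rho r}{\eta(\rho+r)}|\tilde\sigma-\sigma|^2\Big\}.
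\]
Let $\Gamma$ be the minimum of the braces over all $\tilde\sigma\in K$. For $\rho>0$ it vanishes only if $|P|_K=\sigma:P$, that is, if $\sigma=\bS(A)$.

In the case \eqref{PhiP}, let $\eta$ be a Lipschitz constant of $\bS$, so that $\Psi^*$ is $\eta^{-1}$-strongly convex. Put $\bar A=(\rho A+rB)/(\rho+r)$ and $\tilde\sigma=\bS(\bar A)$. Using $\Psi(\bar A)=\tilde\sigma:\bar A-\Psi^*(\tilde\sigma)$, we bound the left-hand side of \eqref{surplus} by
\[
\rho\Phi(\sigma,A)+r\tilde\sigma:B-\frac{\rho}{2\eta}|\tilde\sigma-\bS(A)|^2-\frac{\rho r}{2\eta(\rho+r)}|\tilde\sigma-\sigma|^2 .
\]
We may take $\Gamma=\frac{\rho r}{4\eta(\rho+r)}|\sigma-\bS(A)|^2$.

\textit{Step 3: Identification of the stress.} In both cases $r\tilde\sigma:B\geq-C\rho(1+|A|)$, so Lemma~\ref{lem:galerkin} applies to $\mathfrak S=r\tilde\sigma$. Consider the midpoint of $(U,\Sigma)$ and $(U^N,\Sigma^N)$. By \eqref{surplus} and Lemma~\ref{lem:jensen}, its dissipation on $(0,t)$ is at most
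\[
\frac12\Dis(0,t)+\frac12\int_0^t\!\!\int_{\T^3}\big(\Sigma^N:\D u^N-\Gamma(\cdot,\rho^N)\big)+c_0\int_0^tJ .
\]
By \eqref{relaxed_en} and \eqref{gal_en}, these midpoints form an approximation with $R^N=R/2+R_J$, $e^N=e/2+J$ and
\[
\ell^N(t)=\frac12\int_0^t\!\!\int_{\T^3}\Gamma(\cdot,\rho^N).
\]
Its limit coincides with $U$ before $T_*$ by Step 1. Thus, along a subsequence, $\rho^N\to\rho$ a.e. in $(0,T_*)\times\T^3$. The reserve of the limit vanishes before $T_*$, so Fatou's lemma gives $\sigma=\bS(A)$ a.e. on $\{\rho>0\}$ in this time interval.
\end{proof}

After $T_*$ we obtain a strict energy inequality, without the error term on the right of \eqref{relaxed_en}.

\begin{prop}\label{prop:after}
If $T_*<\infty$, there are a relaxed solution and a continuous nondecreasing function $s$, positive on $(T_*,\infty)$, such that
\begin{equation}\label{strict}
E(U(t))+e(t)+\Dis(0,t)\leq E_0-s(t)\qquad\text{for a.e. }t>T_* .
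\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: Times close to $T_*$.} Let $\tau=1/(8c_0)$. The sets $\{2^k\leq\ell^*<2^{k+1}\}$ are intervals. Subdividing them, we cover $(T_*,T_*+\tau)$, up to a countable set, by disjoint intervals $[a_j,b_j)$ on which $\ell^*\leq2\ell^*(a_j)$. Choose relaxed solutions with $\ell_j(a_j)\geq\frac12\ell^*(a_j)$, and form their combination \eqref{mix} with weights $(b_j-a_j)/\tau$. For $t\leq T_*+\tau$ its reserve satisfies
\[
\ell(t)\geq\sum_{a_j\leq t}\frac{b_j-a_j}{2\tau}\,\ell^*(a_j)\geq2c_0\int_0^t\ell^*\,\dd t'.
\]
The bound \eqref{key} applies to the combination itself. Hence \eqref{strict} holds on $(T_*,T_*+\tau)$ with $s_0(t)=c_0\int_0^t\ell^*$ in place of $s$, and $s_0>0$ there.

\textit{Step 2: Later times.} Fix $t_1\in(T_*,T_*+\tau)$. It suffices to modify the solution after $t_1$, by restarts, so that $c_0\int_{t_1}^\infty e\leq s_0(t_1)/2$. We can then take $s=\min\{s_0,s_0(t_1)/2\}$.

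We treat the intervals $[b,b+1]$, $b=t_1,t_1+1,\dots$, in turn. Let $\delta>0$. Suppose that the set of times in $[b,b+1]$ which follow the last restart and satisfy $e>\delta$ has positive measure. Then restart at one of these times, within distance $\delta^2$ of their essential infimum, and repeat. Each restart increases the reserve by at least $\delta$, so there are at most $C_b/\delta$ of them. At the end, $e\leq\delta$ outside a subset of $[b,b+1]$ of measure $C_b\delta$. Since $e\leq C_b$, the integral $\int_b^{b+1}e$ is as small as we wish.
\end{proof}

\section{Subsolutions and removal of the residual}\label{sec:sub}

In this section $T_*<\infty$. We fix the solution of Proposition~\ref{prop:after} and put $U_*=U(T_*)$ and $E_*=E_0-\Dis(0,T_*)$. Forces are measured by the sublinear functional
\[
\|f\|_*=\sup\Big\{\langle f,\varphi\rangle:\ \varphi\in C^\infty(\T^3;\R^3),\ \int_{\T^3}\varphi=0,\ \D\varphi\leq\Id\Big\}.
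\]
It is not even in $f$. By Lemma~\ref{lem:norm}, for $f$ of mean zero it is the least value of $\int\tr R$ among $R\geq0$ with $f=-\ddiv R$. It is small for forces that are small in $L^1$, and for divergences of uniformly small stresses.

Given smooth fields $\rho>0$, $m=\rho u$ and $\Theta\in\bV$, we define a stress $\Sigma$ and a dissipation density $\mathfrak d$ by
\begin{align*}
\Sigma&=\rho\Theta,&\mathfrak d&=\rho\Phi(\Theta,\Pi\D u)&&\text{for Theorem~\ref{th_var}},\\
\Sigma&=\rho\bS(\D u-\Theta),&\mathfrak d&=\rho\big(h(\D u-\Theta)+|\Theta|_K\big)&&\text{in the Tresca case}.
\end{align*}
Here $h(B)=\bS(B):B$, which for \eqref{tresca} is a Lipschitz function with $0\leq h(B)\leq|B|_K$. In the Tresca case, $\Theta$ is a plastic slip that has been paid for but not yet carried out. We write $f=f(U,\Sigma)$.

\begin{de}\label{def:sub}
A \emph{subsolution} is a pair $(U,\Theta)$, smooth on $(T_*,\infty)\times\T^3$, such that $\rho>0$, $\partial_t\rho+\ddiv m=0$, $\int m\,\dd x$ is constant, $U(t)\to U_*$ in $\mathcal D'$ as $t\downarrow T_*$, and
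\begin{equation}\label{sub}
\sup_{t\geq t_0}\Big\{E(U(t))+\frac12\|f(t)\|_*+\int_{T_*}^t\!\int_{\T^3}\mathfrak d\Big\}<E_*\qquad\text{for every }t_0>T_* .
\end{equation}
\end{de}

\subsection{Regularization}

\begin{lem}\label{lem:smooth}
There exists a subsolution.
\end{lem}

\begin{proof}
\textit{Step 1: Regularization in space.} Let $\eps(t)>0$ be smooth on $(T_*,\infty)$. For $y\in\R^3$, translate $\rho,m,\Sigma,R$ by $\eps(t)y$ and correct the momentum:
\[
\rho^y(t,x)=\rho(t,x+\eps y),\qquad m^y(t,x)=m(t,x+\eps y)-\eps'y\,\rho^y(t,x).
\]
This change of frame preserves the continuity equation and the dissipation. It adds the force $-\eps''y\rho^y$ to the momentum equation.

Let $(U^\flat,\Sigma^\flat)$ be the average over $y$ with respect to the standard Gaussian measure. Then $\rho^\flat>0$, $U^\flat\in W^{1,\infty}_{\rm loc}((T_*,\infty);C^k)$ for every $k$, and $\int m^\flat$ is constant. The averaged energy is $E(U)+\frac32M(\eps')^2$. By Lemmas~\ref{lem:jensen} and \ref{lem:norm} and by \eqref{strict}, for a.e. $t$,
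\begin{equation}\label{flat}
E(U^\flat)+\frac12\|f^\flat\|_*+\Dis^\flat(T_*,t)\leq E_*-s(t)+C\big((\eps')^2+|\eps''|\big)+c_0\int_{T_*}^tJ .
\end{equation}
Let $J_\delta(t)$ be the supremum of $J(t)$ over all values $0<\eps\leq\delta$, $|\eps'|\leq\delta$. It is locally bounded, and it tends to zero pointwise as $\delta\to0$, by the lower semicontinuity of $E$.

Split $(T_*,\infty)$ into intervals $[t_j,t_{j+1}]$, $j\in\Z$. Choose $\delta_j\leq2^{-|j|}$ such that
\[
C(\delta_j^2+\delta_j)+c_0\int_{t_j}^{t_{j+1}}J_{\delta_j}\leq2^{-|j|}s(t_j)/6 .
\]
Take for $\eps$ a locally finite sum of small bump functions, with $\eps,|\eps'|,|\eps''|\leq\delta_j$ on $[t_j,t_{j+1}]$. Then the right-hand side of \eqref{flat} is at most $E_*-s/2$, and $U^\flat(t)\to U_*$ as $t\downarrow T_*$.

\textit{Step 2: Regularization in time.} Take a locally finite partition of unity $(\chi_j)$ on $(T_*,\infty)$ and time mollifiers $\omega_j$. Put $\mathcal Mv=\sum_j\chi_j\,\omega_j*v$ and
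\[
\rho^\sharp=\mathcal M\rho^\flat,\qquad\Sigma^\sharp=\mathcal M\Sigma^\flat,\qquad m^\sharp=\mathcal Mm^\flat-\nabla\Delta^{-1}\sum_j\chi_j'\,(\omega_j*\rho^\flat-\rho^\flat).
\]
These fields are smooth because $\sum\chi_j'=0$, and they solve the continuity equation. Recall that $U^\flat$ and $\partial_t\rho^\flat$ are continuous in time with values in $C^k$. As the mollifiers concentrate, the differences
\[
U^\sharp-U^\flat,\qquad f^\sharp-\mathcal Mf^\flat,\qquad\bG(U^\sharp)-\mathcal M\bG(U^\flat)
\]
therefore tend to zero in $C^1(\T^3)$, locally uniformly in time.

By convexity, $\|\mathcal Mf^\flat\|_*\leq\mathcal M\|f^\flat\|_*$, and Step 1 bounds $\frac12\|f^\flat\|_*$ by the continuous function $E_*-s/2-E(U^\flat)-\Dis^\flat(T_*,\cdot)$. The dissipation density of $(U^\sharp,\Sigma^\sharp)$ is at most $\mathcal M$ applied to that of $(U^\flat,\Sigma^\flat)$, plus $\Lambda|\bG(U^\sharp)-\mathcal M\bG(U^\flat)|$. We distribute the errors over the supports of the $\chi_j$ as in Step 1. This preserves the limit at $T_*$ and gives, for all $t>T_*$,
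\[
E(U^\sharp)+\tfrac12\|f^\sharp\|_*+\Dis^\sharp(T_*,t)\leq E_*-s(t)/4 .
\]
Let $\sigma=\Sigma^\sharp/\rho^\sharp$. We take $\Theta=\sigma$ for Theorem~\ref{th_var}. In the Tresca case $\sigma\in K$, and we take $\Theta=\Pi\D u^\sharp-\sigma/\eta$. In both cases $\Sigma=\Sigma^\sharp$ and $\mathfrak d=\rho^\sharp\Phi(\sigma,\Pi\D u^\sharp)$.
\end{proof}

\subsection{Thin jets}

\begin{lem}\label{lem:jets}
Let $(U,\Theta)$ be a subsolution, $I\subset(T_*,\infty)$ a compact interval, and $\eps>0$. There is a subsolution $(U',\Theta)$, with $U'=U$ outside $I$, such that $\int_I\|f'\|_*\,\dd t\leq\eps$ and, for every $t$,
\[
\|\rho'-\rho\|_{C^1}+\|m'-m\|_{W^{1,1}}\leq\eps,\qquad\int_{\T^3}\frac{|m'-m|^2}{\rho}\,\dd x\leq\|f(t)\|_*+\eps .
\]
\end{lem}

\begin{proof}
Let $\delta>0$. Constants $C$ may depend on $U$, $\Theta$ and $I$.

\textit{Step 1: Reduction to a fixed stress.} The force $f$ is the sum of a smooth field and the divergence of a continuous one. Divide $I$ into short intervals, apply Lemma~\ref{lem:norm}(c) at one time in each of them, and mollify in space. On each short interval we obtain a smooth $R(x)\geq0$ with
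\[
\|\pm(f(t)+\ddiv R)\|_*\leq\delta,\qquad\int_{\T^3}\tr R\leq\|f(t)\|_*+\delta .
\]
Let $0\leq\chi(t)\leq1$ be smooth, supported in this interval, and equal to one on all but a fraction $\delta$ of it. We will construct $U'$, equal to $U$ outside the support of $\chi$, such that at every time
\begin{gather}
\|f'-f-\chi^2\ddiv R\|_*+\|\rho'-\rho\|_{C^1}+\|m'-m\|_{W^{1,1}}\leq C\delta,\label{jet1}\\
\int_{\T^3}\frac{|m'-m|^2}{\rho}\leq\chi^2\int_{\T^3}\tr R+C\delta,\qquad E(U')\leq E(U)+\frac{\chi^2}2\int_{\T^3}\tr R+C\delta .\label{jet2}
\end{gather}
Then $\|f'\|_*\leq(1-\chi^2)\|f\|_*+C\delta$. Thus $E+\frac12\|f\|_*$ increases by at most $C\delta$. By \eqref{jet1} and the Lipschitz bounds on $\Phi$ and $h$, the same is true of $\iint\mathfrak d$. For small $\delta$ this proves the lemma.

\textit{Step 2: Decomposition into short struts.} Fix $Y\in C_c^\infty(B_1;\R^2)$ such that $\psi=\ddiv Y$ satisfies $\int\psi^2=1$. For small $L$ take $g\in C_c^\infty(-L/2,L/2)$ with $\int g^2=1$, so that $\int|g|\leq\sqrt L$. Given a point $x_i$ and a unit vector $k_i$, write $x-x_i=zk_i+y$ with $y\in k_i^\perp\simeq\R^2$, and put
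\[
\beta_i^r(x)=g(z)^2\,r^{-2}\psi(y/r)^2 .
\]
This is a probability density supported in a cylinder of length $L$ and radius $r$. For $0<r\leq r_1\leq L$ we claim that
\begin{equation}\label{thin}
\big\|\pm\ddiv\big((\beta_i^r-\beta_i^{r_1})\,k_i\otimes k_i\big)\big\|_*\leq C_L\sqrt{r_1}.
\end{equation}
Indeed, let $b^r=r^{-1}y\,\partial_z\beta_i^r$. Then
\[
-\partial_r\ddiv(\beta_i^r\,k_i\otimes k_i)=k_i\ddiv b^r=\ddiv(2k_i\odot b^r)-\partial_zb^r .
\]
We have $|b^r|\leq C_Lr^{-2}$ and $\|\partial_zb^r\|_{L^1}\leq C_L$. By Lemma~\ref{lem:norm}(a) and (b), the right-hand side and its negative have $\|\cdot\|_*$ at most $C_Lr^{-1/2}$. Integration in $r$ gives \eqref{thin}.

By a partition of unity and the spectral theorem, $R$ is uniformly close to a finite sum $\sum_kb_k(x)\,k\otimes k$ with $b_k\geq0$ smooth and $|k|=1$. Choose $L\leq\delta^2$ so small that convolution with the above densities changes this sum by less than $\delta$. Then choose $r_1\leq L$ with $C_L\sqrt{r_1}\leq\delta$. Finally replace the convolutions by Riemann sums. We obtain finitely many $x_i$, $k_i$ and $c_i>0$ such that
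\[
\Big\|R-\sum_ic_i\,\beta_i^{r_1}k_i\otimes k_i\Big\|_{C^0}\leq C\delta,\qquad\sum_ic_i\leq\int_{\T^3}\tr R+C\delta .
\]

\textit{Step 3: One strut at a time.} Choose smooth $1$-periodic functions $\alpha_i(\tau)$ with disjoint supports, $\int_0^1\alpha_i^2=c_i$ and $\alpha_i^2\leq\sum_jc_j+\delta$. Let $H(t,\tau,x)$ be the periodic solution with zero mean in $\tau$ of
\[
\partial_\tau^2H=\chi(t)^2\sum_i\big(c_i-\alpha_i(\tau)^2\big)\ddiv(\beta_i^{r_1}k_i\otimes k_i).
\]
Put $\Xi=\omega^{-2}H(t,\omega t,x)$ and $\tilde U=(\tilde\rho,\tilde m)=(\rho-\ddiv\Xi,\ m+\partial_t\Xi)$. The continuity equation and the total momentum are preserved. As $\omega\to\infty$, $\tilde U\to U$ in $C_tC_x^k$ for every $k$, and $\partial_t^2\Xi-(\partial_\tau^2H)(t,\omega t,x)\to0$ uniformly. We fix $\omega$ so large that $\|\tilde U-U\|_{C_tC^1_x}\leq\delta$ and, with $a_i(t)=\chi(t)\alpha_i(\omega t)$,
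\begin{equation}\label{switch}
\Big\|\tilde f-f-\chi^2\ddiv R+\sum_ia_i^2\ddiv(\beta_i^{r_1}k_i\otimes k_i)\Big\|_*\leq C\delta .
\end{equation}

\textit{Step 4: The jets.} Put $g_i(t,z)=g(z)\sqrt{\tilde\rho(t,x_i+zk_i)}$ and
\[
W_i=r^{-1}g_i\,\psi(y/r)\,k_i-\partial_zg_i\,Y(y/r),\qquad w=\sum_ia_iW_i,\qquad U'=(\tilde\rho,\ \tilde m+w).
\]
Each $W_i$ is divergence free and supported in a small cylinder, so it has mean zero. At each time at most one $a_i$ is nonzero. Let $r\to0$ with all other parameters fixed. Then
\begin{gather*}
\|w\|_{L^1}+\|\partial_tw\|_{L^1}=O(r),\qquad\|\nabla w\|_{L^1}\leq C\sqrt L+O(r),\\
\int_{\T^3}\frac{|w|^2}{\tilde\rho}=\sum_ia_i^2+O(r),
\end{gather*}
which gives \eqref{jet2}. In the cylinder of the active jet,
\[
\bF(U')-\bF(\tilde U)=\frac{w\otimes w+2\tilde m\odot w}{\tilde\rho}=a_i^2\beta_i^r\,k_i\otimes k_i+k_i\odot O(r^{-1})+O(1).
\]
The change in $\Sigma$ is bounded, because $\bS$ is bounded. Both changes vanish outside this cylinder. Lemma~\ref{lem:norm}(a) and (b) give
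\[
\Big\|f'-\tilde f-\sum_ia_i^2\ddiv(\beta_i^rk_i\otimes k_i)\Big\|_*=O(\sqrt r).
\]
Together with \eqref{thin} and \eqref{switch}, this proves \eqref{jet1} for small $r$.
\end{proof}

\subsection{Slip layers}

The set $K$ consists of the traceless $\sigma$ with $\sigma:(a\odot\nu)\leq\tau_y$ for all orthonormal pairs $(a,\nu)$. By the bipolar theorem, every traceless $\Theta$ is a finite sum of simple shears,
\begin{equation}\label{shears}
\Theta=\sum_j\beta_j\,a_j\odot\nu_j,\qquad\beta_j\geq0,\qquad\tau_y\sum_j\beta_j=|\Theta|_K .
\end{equation}
This property of the Tresca criterion allows us to carry out the slip $\Theta$ at exactly its price.

\begin{lem}\label{lem:slip}
In the Tresca case, let $(U,\Theta)$ be a subsolution, $\chi\in C_c^\infty((T_*,\infty);[0,1])$ and $\eps>0$. There is a subsolution $(U',(1-\chi)\Theta)$, with $U'=U$ outside a compact time interval, such that for every $t$
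\begin{gather*}
\|\rho'-\rho\|_{C^1}+\|m'-m\|_{C^0}+\|f'-f\|_*\leq\eps,\\
\|\nabla(m'-m)\|_{L^1}\leq\frac2{\tau_y}\int_{\T^3}\rho|\Theta|_K\,\dd x+\eps .
\end{gather*}
\end{lem}

\begin{proof}
Let $\delta>0$. We use \eqref{shears}, a partition of unity and the density of rational directions. This gives finitely many orthonormal pairs $(a_j,\nu_j)$, with $\nu_j=\xi_j/|\xi_j|$ and $\xi_j\in\Z^3$, and smooth $\beta_j(t,x)\geq0$ vanishing where $\chi$ does, such that
\[
\Big|\chi\Theta-\sum_j\beta_j\,a_j\odot\nu_j\Big|\leq\delta,\qquad\tau_y\sum_j\beta_j\leq\chi|\Theta|_K+\delta .
\]
Let $b\geq0$ be a smooth $1$-periodic function of mean one, and let $F$ be periodic with $F''=b-1$. If the support of $b$ is short enough, there is a smooth $\pi\colon\T^3\to[0,1]$, of mean $\bar\pi\leq\delta$, which equals one wherever some $b(\xi_j\cdot x)$ is nonzero.

Take $\tilde\chi\in C_c^\infty((T_*,\infty);[0,1])$ equal to one on the support of $\chi$, and put $C_1=3\Lambda\max\rho$, the maximum being taken over the support of $\tilde\chi$. For $\lambda\in\mathbb N$ define
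\begin{align*}
\rho'&=\rho+q,\qquad q=\frac{C_1\tilde\chi(t)}{\kappa\lambda^2}\big(\Delta^{-1}(\pi-\bar\pi)\big)(\lambda x),\\
m'&=m-\nabla\Delta^{-1}\partial_tq+\ddiv\sum_j\frac{\rho\beta_j}{\lambda^2|\xi_j|^2}F(\lambda\xi_j\cdot x)\,(a_j\otimes\nu_j-\nu_j\otimes a_j).
\end{align*}
The last term is divergence free. The continuity equation and the total momentum are therefore preserved. As $\lambda\to\infty$, the quantities $q$, $\nabla q$, $m'-m$ and $\partial_t(m'-m)$ are uniformly $O(1/\lambda)$. Hence so is $\bF(U')-\bF(U)$. Moreover,
\[
\nabla(m'-m)=\rho\sum_j\beta_j\big(b(\lambda\xi_j\cdot x)-1\big)a_j\otimes\nu_j+O(1/\lambda),
\]
which gives the bound in $L^1$. For large $\lambda$ it also gives
\begin{equation}\label{layers}
\Big|\D u'-(1-\chi)\Theta-(\D u-\Theta)-\sum_j\beta_j\,b(\lambda\xi_j\cdot x)\,a_j\odot\nu_j\Big|\leq2\delta .
\end{equation}

Outside the layers, that is, where all $\beta_jb(\lambda\xi_j\cdot x)$ vanish, the arguments of $\bS$ and $h$ thus change by at most $2\delta$. In the layers, which have measure at most $\delta$, we use $|\bS|\leq\Lambda$, $h\leq|\cdot|_K$ and $|a_j\odot\nu_j|_K=\tau_y$. We obtain
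\[
\int_{\T^3}\mathfrak d'\leq\int_{\T^3}\rho\Big(h(\D u-\Theta)+(1-\chi)|\Theta|_K+\tau_y\sum_j\beta_j\,b(\lambda\xi_j\cdot x)\Big)+C\delta\leq\int_{\T^3}\mathfrak d+C\delta
\]
for large $\lambda$, uniformly in time, because $b$ has mean one. Similarly,
\[
|\Sigma'-\Sigma|\leq C_1\tilde\chi\,\pi(\lambda x)+C\delta .
\]
The error in the layers has no sign, and it is here that we use the Korteweg term. Since $\kappa\Delta q=C_1\tilde\chi\,(\pi(\lambda x)-\bar\pi)$,
\[
-\ddiv(\Sigma'-\Sigma)-\kappa\nabla\Delta q=-\ddiv\Big(\Sigma'-\Sigma+\big(C_1\tilde\chi\,\pi(\lambda x)+C\delta\big)\Id\Big).
\]
The matrix on the right is positive semidefinite, and its trace has integral $O(\delta)$. By Lemma~\ref{lem:norm}, $\|f'-f\|_*\leq C\delta$ for large $\lambda$. For small $\delta$, inequality \eqref{sub} is preserved.
\end{proof}

\subsection{Limit passage}

\begin{proof}[Proof of Theorems~\ref{th_main}, \ref{th_var} and \ref{th_branch}]
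By Proposition~\ref{prop:before}, any relaxed solution has the required properties up to time $T_*$. The energy inequality extends from almost every time to every time by lower semicontinuity. The same proposition gives the first and third points of Theorem~\ref{th_branch}. If $T_*=\infty$, nothing remains to be proved.

Otherwise, let $(U_1,\Theta_1)$ be a subsolution, and put $I_n=[T_*+\frac1{n+1},T_*+n+1]$. We pass from $(U_n,\Theta_n)$ to $(U_{n+1},\Theta_{n+1})$ as follows. In the Tresca case we first apply Lemma~\ref{lem:slip}, with $\chi=1$ on $I_n$. Then, in both cases, we apply Lemma~\ref{lem:jets} on $I_n$. We use a parameter $\eps_n\leq4^{-n}/|I_n|$, so small that $\rho_{n+1}\geq(\frac12+2^{-n-1})\rho_1$.

Fix $j$ and let $n>j$. Then $\int_{I_j}\|f_n\|_*\leq4^{1-n}$, and in the Tresca case $\Theta_n=0$ on $I_j$. The two lemmas give
\[
\|\rho_{n+1}-\rho_n\|_{C(I_j;C^1)}+\|m_{n+1}-m_n\|_{C(I_j;W^{1,1})}+\|m_{n+1}-m_n\|_{L^2(I_j\times\T^3)}\leq C_j2^{-n}.
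\]
Hence $U_n$ converges in these norms to some $U$ with $\rho>0$. It follows that $\bF(U_n)\to\bF(U)$ and $\D u_n\to\D u$ in $L^1(I_j\times\T^3)$. The stresses converge in the same space, to $\Sigma=\rho\bS(\D u)$ in the Tresca case and to $\Sigma=\rho\Theta_1$ otherwise.

The residuals $f_n$ have mean zero, so
\[
|\langle f_n,\varphi\rangle|\leq\|f_n\|_*\|\D\varphi\|_{L^\infty}.
\]
Thus $(U,\Sigma)$ solves both equations for $t>T_*$. By \eqref{sub}, the lower semicontinuity of $E$ and Fatou's lemma,
\[
E(U(t))+\Dis(T_*,t)\leq E_*\qquad\text{for all }t>T_* .
\]
The convergence $U_n\to U$ is uniform on $(T_*,\infty)$ with values in $L^1$, so $U(t)\to U_*$ as $t\downarrow T_*$. We join $(U,\Sigma)$ to the solution of Proposition~\ref{prop:after} on $[0,T_*]$. The result is a global variational solution, and in the Tresca case it is a weak solution.

Finally, let $T>T_*$. Take a nonzero smooth field $v(t,x)$, divergence free, of mean zero in $x$, and compactly supported in $(T_*,T)$. By \eqref{sub}, $(\rho_1,m_1+\theta v,\Theta_1)$ is a subsolution for all small $\theta$. With small enough $\eps_n$, the construction gives solutions arbitrarily close to each of these subsolutions, in $L^1(\T^3)$ and uniformly in time. Hence there are infinitely many solutions which differ on $(T_*,T)$.
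\end{proof}

\begin{appendices}
\section{Auxiliary lemma}

\subsection{The one-sided norm}

\begin{lem}\label{lem:norm}
Let $G$ be a bounded field of symmetric matrices, and let $b$ be a bounded vector field.
\begin{enumerate}
\item[(a)] We have $\|f\|_*\leq8\|f\|_{L^1}$ and $\|\ddiv G\|_*\leq C\|G\|_{L^\infty}$.
\item[(b)] Let $G$ and $b$ be supported in a cylinder with axis direction $k$, $|k|=1$, whose length and radius $r$ are at most $1/4$. Then
\[
\|\ddiv G\|_*\leq Cr\|G\|_{L^\infty},\qquad\|\ddiv(k\odot b)\|_*\leq Cr^{3/2}\|b\|_{L^\infty}.
\]
\item[(c)] If $R\geq0$ is a matrix measure, then $\|-\ddiv R\|_*\leq\int\tr R$. Conversely, if $f$ has mean zero and $\|f\|_*<\infty$, then $f=-\ddiv R$ for some $R\geq0$ with $\int\tr R=\|f\|_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ have mean zero and satisfy $\D\varphi\leq\Id$. Put $Q=\Id-\D\varphi\geq0$.

Viewing $\varphi$ as a periodic function on $\R^3$, we have $(\varphi(x)-\varphi(y))\cdot(x-y)\leq|x-y|^2$. Let $\nu$ be the unit vector in the direction of $\varphi(x)-\varphi(y)$. Translate $y$ by an integer vector so that $|x-y-2\nu|\leq\sqrt3/2$. Then
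\[
|\varphi(x)-\varphi(y)|\leq\frac{(2+\sqrt3/2)^2}{2-\sqrt3/2}\leq8 .
\]
In particular $|\varphi|\leq8$. Moreover $|Q|\leq\tr Q$ and $\int\tr Q=3$. This proves (a).

On a segment of length at most one and unit direction $a$, the integral of $a\cdot Qa=1-(a\cdot\nabla)(\varphi\cdot a)$ is at most $9$. Integrate over the cylinder $\mathcal C$ along lines parallel to $k$, and along lines in two orthogonal transverse directions. This gives
\[
\int_{\mathcal C}k\cdot Qk\leq Cr^2,\qquad\int_{\mathcal C}\tr Q\leq Cr .
\]
Since $|Qk|^2\leq(k\cdot Qk)\tr Q$, the Cauchy--Schwarz inequality gives $\int_{\mathcal C}|Qk|\leq Cr^{3/2}$. Hence $\int_{\mathcal C}|\D\varphi|\leq Cr$ and $\int_{\mathcal C}|(\D\varphi)k|\leq Cr^{3/2}$, which proves (b).

The first part of (c) follows from $\langle-\ddiv R,\varphi\rangle=\int R:\D\varphi$. For the converse, consider the linear form $\D\varphi\mapsto\langle f,\varphi\rangle$. It is well defined because $f$ has mean zero. It is dominated by the sublinear functional
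\[
B\mapsto\|f\|_*\max_x\big(\lambda_{\max}(B(x))\big)_+\qquad\text{on }C(\T^3;\R^{3\times3}_{\rm sym}).
\]
Here we use that $\D\varphi\leq0$ implies $\D\varphi=0$ on the torus. The Hahn--Banach and Riesz theorems give a measure $R$ that extends the form and obeys the same bound. Testing with $B\leq0$ gives $R\geq0$, and testing with $B=\Id$ gives $\int\tr R\leq\|f\|_*$.
\end{proof}
\end{appendices}

\end{document}
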